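\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Spectral synthesis via the resolvent]
{A short proof of spectral synthesis for differentiation-invariant subspaces of $C^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleman, Baranov and Belov proved that a closed differentiation-invariant subspace of $C^\infty(a,b)$ with discrete spectrum is generated by its residual part and its exponential monomials when the density of the spectrum is less than $\frac{|I|}{2\pi}$, where $I$ is the residual interval. We give a short proof which works directly with the resolvent of $\frac{d}{dx}$. Variation of constants shows that a matrix element of the resolvent is a multiplier of a Hilbert space of entire functions. It is therefore bounded, and Liouville's theorem finishes the proof. Neither mixed systems nor the local description of submodules is needed.
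\end{abstract}

\maketitle

\section{Introduction}

Let $C^\infty(a,b)$ carry its usual Fr\'echet topology, let $D=\frac{d}{dx}$, and let $L$ be a closed subspace with $DL\subset L$. The spectral synthesis problem asks to what extent $L$ is determined by the exponential monomials $t^ke^{i\lambda t}$ which belong to it. We write $\E(L)$ for their linear span.

For translation-invariant subspaces of $C^\infty(\RR)$, L.~Schwartz \cite{Schw} showed that $\E(L)$ is dense in $L$. A.~Aleman and B.~Korenblum \cite{AK} observed that invariance under $D$ is not enough for this. Indeed, for a relatively closed interval $I\subset(a,b)$, the subspace
$$
L_I=\{f\in C^\infty(a,b):\ f^{(k)}|_I=0,\ k\ge0\}
$$
contains no exponentials. They also studied the spectrum $\sigma(D|_L)$, that is, the set of $\zeta$ for which $D-\zeta$ is not a bijection of $L$, and proved that it is either $\CC$ or a discrete set of eigenvalues. \emph{We always assume that the second case occurs.} Then the residual part
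$$
L_{res}=\bigcap\{p(D)L:\ p\ne0\ \text{a polynomial}\}
$$
equals $L_I$ for some interval $I$, called the \emph{residual interval}. Aleman and Korenblum asked whether
\begin{equation}\label{synth}
L=\overline{L_{res}+\E(L)}.
\end{equation}

The answer was found by A.~Aleman, A.~Baranov and Yu.~Belov \cite{ABB}. To state it, write $\sigma(D|_L)=i\Lambda$; in \cite{ABB} the spectrum is identified with the set $\Lambda$ of frequencies. The multiplicity $n(\lambda)$ of a point $\lambda$ is the number of monomials $t^ke^{i\lambda t}$ in $L$. Counting multiplicities, put
$$
\mathcal D_+(\Lambda)=\lim_{r\to\infty}\sup_{x\in\RR}
\frac{\card\{\lambda\in\Lambda:\ \Re\lambda\in[x,x+r]\}}{r}.
$$
The \emph{radius of completeness} $R(\Lambda)$ is the infimum of the numbers $r>0$ such that the system $\{t^ke^{i\lambda t}:\lambda\in\Lambda,\ 0\le k<n(\lambda)\}$ is incomplete in $L^2(0,r)$.

We give new proofs of the following results. The first is \cite[Theorem 1.1]{ABB} together with its extension in \cite[Remark 5.2]{ABB}, and the second is \cite[Theorem 1.3]{ABB}.

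\begin{theorem}\label{main1}
Let the residual interval $I$ be compact. Suppose that
$$
2\pi\mathcal D_+(\Lambda)<|I|
$$
or, more generally, that $R(\Lambda)<|I|$. Then \eqref{synth} holds.
\end{theorem}

\begin{theorem}\label{main2}
Equality \eqref{synth} holds whenever $I$ is not compact.
\end{theorem}

At the critical density \eqref{synth} can fail \cite[Theorem 1.2]{ABB}. That case is analysed by Baranov and Belov in \cite{BB}, and we do not treat it here.

We know of two earlier proofs of Theorem \ref{main1}. The original one reduces the problem to the completeness of a mixed system in the Paley--Wiener space. It then uses the description of P\'olya sequences by M.~Mitkovski and A.~Poltoratski \cite{MiP} and the Beurling--Malliavin theory of N.~Makarov and Poltoratski \cite{MaP}. The second proof, by N.~F.~Abuzyarova \cite{Ab}, is the closest to ours. She treats the annihilator of $L$ as a stable submodule of a topological module of entire functions. Assuming $R(\Lambda)<|I|$, she verifies a saturation condition and applies the ``individual theorem'' from I.~F.~Krasichkov-Ternovskii's theory of local description of submodules \cite{KT}. Two ideas used below are already in her paper. One is to deal first with distributions supported strictly inside $I$; our Proposition \ref{interior} corresponds to \cite[Lemma 1]{Ab}. The other is to bound an entire function by considering its powers, a device which she credits to Krasichkov-Ternovskii.

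Our contribution is to replace the theory of submodules by one explicit formula. Given $f\in L$ and a functional $\psi$ annihilating $L_{res}+\E(L)$, we consider the entire function $H(z)=\psi\bigl((D-iz)^{-1}f\bigr)$. It is enough to show that such functions are bounded. By variation of constants, multiplication by $H$ is the Fourier image of an integral operator with a bounded kernel, and the norm of this operator bounds $H$. The formulas involved are classical. The quotient $\phi(u_z)/\hat\phi(z)$ in \eqref{formula} is essentially the Carleman transform from J.-P.~Kahane's treatment of mean periodic functions \cite{Kah}, and the double integral in \eqref{kernel} is a convolution of the kind studied by I.~Dimovski \cite{Dim}.

Under the hypothesis $R(\Lambda)<|I|$ the proof uses only textbook facts on distributions and entire functions. The classical Beurling--Malliavin theorem serves only to compare the two hypotheses, through the inequality $R(\Lambda)\le2\pi\mathcal D_+(\Lambda)$. It is not needed when $\Lambda$ lies in a horizontal strip.
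\smallskip

\textbf{Organization of the paper.} Sections \ref{proof} and \ref{inner} prove Theorem \ref{main1} under the hypothesis $R(\Lambda)<|I|$. Section \ref{density} shows that the density condition implies this hypothesis. Theorem \ref{main2} is deduced in Section \ref{noncompact}.

\section{Proof of Theorem \ref{main1}}\label{proof}

\subsection{Preliminaries}
By a distribution we mean a continuous functional on $C^\infty(a,b)$, so its support is a compact subset of $(a,b)$. A compactly supported integrable function $\phi$ acts by $\phi(h)=\int\phi h$. The Fourier transform $\hat\phi(z)=\phi(e^{izt})$ is an entire function of exponential type. We use two standard facts.

\begin{itemize}
\item[(A)] A distribution supported in a compact interval $J$ has the form
$$
h\mapsto\sum_{j=0}^N\int_J h^{(j)}\,d\mu_j
$$
with finite complex measures $\mu_j$ on $J$ (this is \cite[Theorem 2.3.10]{Hor} combined with the Hahn--Banach and Riesz theorems).
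\item[(B)] If a quotient of two entire functions of exponential type is entire, then it is of exponential type (Lindel\"of; see \cite[Chapter III]{Koo}).
\end{itemize}

Since $\sigma(D|_L)\ne\CC$, the annihilator $L^\perp$ is nontrivial. Applying $D-i\lambda$, we see that $t^ke^{i\lambda t}\in L$ exactly when $k<n(\lambda)$. In particular $\E(L)$, regarded as a space of functions on $\RR$, is translation invariant. We have $\hat\phi^{(k)}(\lambda)=i^k\phi(t^ke^{i\lambda t})$. Hence a distribution annihilates $\E(L)$ if and only if its Fourier transform vanishes on $\Lambda$, with multiplicities. By the Hahn--Banach theorem we also get
\begin{equation}\label{mult}
n(\lambda)=\min\{\ord_\lambda\hat\phi:\ \phi\in L^\perp\},\qquad\lambda\in\CC,
\end{equation}
where $\ord_\lambda$ is the order of vanishing at $\lambda$.

A distribution annihilating $L_{res}=L_I$ is supported in $I$. Therefore \eqref{synth} will follow once we prove the implication
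\begin{equation}\label{goal}
\supp\psi\subset I,\quad\psi\in\E(L)^\perp\quad\Longrightarrow\quad\psi\in L^\perp.
\end{equation}

\subsection{The associated entire function}
For $f\in L$ and $z\notin\Lambda$, let $f_z=(D|_L-iz)^{-1}f\in L$. Then
\begin{equation}\label{commute}
(f_z)'=f+izf_z=(f')_z.
\end{equation}
Given $\psi\in\E(L)^\perp$, put $H_f(z)=\psi(f_z)$.

\begin{lemma}\label{entire}
Each $H_f$ extends to an entire function of exponential type. If $H_f$ is bounded for every $f\in L$, then $\psi\in L^\perp$.
\end{lemma}

\begin{proof}
Fix $c\in(a,b)$ and put
\begin{equation}\label{u}
u_z(t)=\int_0^{t-c}e^{izy}f(t-y)\,dy.
\end{equation}
Then $u_z'-izu_z=f$, so $f_z-u_z$ is a multiple of $e^{izt}$. For a nonzero $\phi\in L^\perp$, the equation $\phi(f_z)=0$ determines this multiple wherever $\hat\phi(z)\ne0$, and we obtain
\begin{equation}\label{formula}
H_f(z)=\psi(u_z)-\phi(u_z)\,\frac{\hat\psi(z)}{\hat\phi(z)}.
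\end{equation}
The four functions on the right are entire and of exponential type. Given $\lambda\in\CC$, by \eqref{mult} we can choose $\phi$ with $\ord_\lambda\hat\phi=n(\lambda)\le\ord_\lambda\hat\psi$. Thus $H_f$ is holomorphic near every $\lambda$, and it is of exponential type by (B).

By \eqref{commute},
$$
H_{f'}(z)=\psi(f)+izH_f(z).
$$
If all the functions $H_f$ are bounded, then they are constant, and this identity forces $H_f=0$ for every $f\in L$. In particular $H_{f'}=0$, whence $\psi(f)=0$.
\end{proof}

The next lemma is the main point of the proof. Functions in $L^2(I)$ are extended by zero outside $I$.

\begin{lemma}\label{operator}
Let $I$ be compact, let $\psi\in\E(L)^\perp$ be supported in $I$, and let $f\in L$. There is a bounded operator $T$ on $L^2(I)$ such that
$$
\widehat{T\phi}=H_f\,\hat\phi,\qquad\phi\in L^2(I)\cap L^\perp.
$$
\end{lemma}

\begin{proof}
Let $z\notin\Lambda$. Integrate the equation $(e^{-izx}f_z(x))'=e^{-izx}f(x)$ from $s$ to $t$, multiply by $e^{iz(t+s)}$, and substitute $y=t+s-x$. This gives
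$$
e^{izs}f_z(t)-e^{izt}f_z(s)=\int_s^te^{izy}f(t+s-y)\,dy.
$$
Now integrate against $\phi(s)\,ds$, where $\phi\in L^2(I)\cap L^\perp$. The second term on the left disappears, because $f_z\in L$. Doing the same for $f^{(j)}\in L$ and using \eqref{commute}, we get
\begin{equation}\label{kernel}
\hat\phi(z)\,(f_z)^{(j)}(t)=\int_I\int_s^te^{izy}f^{(j)}(t+s-y)\,dy\,\phi(s)\,ds,\qquad j\ge0.
\end{equation}
Represent $\psi$ by measures $\mu_0,\dots,\mu_N$ on $I$ as in (A). Integrate \eqref{kernel} against $d\mu_j(t)$ and sum over $j$. By Fubini's theorem the result is $H_f\hat\phi=\widehat{T\phi}$, where $T\phi(y)=\int_IK(y,s)\phi(s)\,ds$ and
$$
K(y,s)=\sum_{j=0}^N\int_I\bigl(\mathbf 1_{\{s<y<t\}}-\mathbf 1_{\{t<y<s\}}\bigr)f^{(j)}(t+s-y)\,d\mu_j(t).
$$
If $y$ lies between $s$ and $t$, then so does $t+s-y$. Hence $K$ is bounded on $I\times I$.
\end{proof}

\subsection{The multiplier argument}
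To iterate $T$ we need a subspace of $L^2(I)\cap L^\perp$ which it preserves. This will come from the following special case of \eqref{goal}, proved in Section \ref{inner}. It requires neither compactness of $I$ nor any condition on the size of $\Lambda$.

\begin{proposition}\label{interior}
If $\psi\in\E(L)^\perp$ is supported in the interior of $I$, then $\psi\in L^\perp$.
\end{proposition}

Suppose now that $I$ is compact and $R(\Lambda)<|I|$. After a translation, $I=[-\ell,\ell]$. Choose $\rho$ with $R(\Lambda)<2\rho<2\ell$. Then
$$
X=L^2(-\rho,\rho)\cap\E(L)^\perp\ne\{0\}.
$$
Let $\psi$ satisfy the hypothesis of \eqref{goal}, fix $f\in L$, and let $T$ be the operator from Lemma \ref{operator}. We claim that $TX\subset X$.

Let $\phi\in X$ and $|\tau|<\ell-\rho$. The translate $\phi^\tau=\phi(\cdot-\tau)$ annihilates $\E(L)$ and is supported in the interior of $I$, so it lies in $L^\perp$ by Proposition \ref{interior}. Lemma \ref{operator} then gives
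$$
\widehat{T(\phi^\tau)}(z)=e^{i\tau z}H_f(z)\hat\phi(z)=e^{i\tau z}\,\widehat{T\phi}(z),
$$
that is, $(T\phi)^\tau=T(\phi^\tau)$. Thus all these translates of $T\phi$ are supported in $[-\ell,\ell]$, which means that $T\phi$ is supported in $[-\rho,\rho]$. Since $H_f$ is entire, $\widehat{T\phi}=H_f\hat\phi$ vanishes on $\Lambda$ with multiplicities. This proves the claim.

Take a nonzero $\phi\in X$. For all $z\in\CC$ and $k\ge1$,
$$
|H_f(z)|^k\,|\hat\phi(z)|=\bigl|\widehat{T^k\phi}(z)\bigr|
\le\|T\|^k\,\|\phi\|_{L^2(I)}\,\|e^{izt}\|_{L^2(I)}.
$$
Taking $k$-th roots and letting $k\to\infty$, we get $|H_f|\le\|T\|$ off the zeros of $\hat\phi$, and hence everywhere. As $f\in L$ was arbitrary, Lemma \ref{entire} gives $\psi\in L^\perp$. This proves \eqref{goal}. \qed

\section{Proof of Proposition \ref{interior}}\label{inner}

\subsection{Supports of annihilating distributions}
Let $\supp\psi\subset[\alpha,\beta]$, where $\alpha<\beta$ are interior points of $I$. We first check that some $\phi\in L^\perp$ has $\min\supp\phi<\alpha$.

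Suppose not. Take an interior point $x<\alpha$ of $I$ and put $J=[x,b)$. Every element of $L^\perp$ annihilates $L_J$, so $L_J\subset L$. Solving differential equations with zero initial data at $x$, we see that $p(D)L_J=L_J$ for each polynomial $p\ne0$. Hence $L_J\subset L_{res}=L_I$. This is false, because $I$ extends to the left of $x$.

In the same way, some element of $L^\perp$ has support extending to the right of $\beta$.

\subsection{Estimates on rays}
We use the Ahlfors--Heins theorem \cite[\S7.2]{Boas}. Together with the Paley--Wiener--Schwartz theorem, it gives the following.

\begin{itemize}
\item[(C)] If $\phi\ne0$ is a compactly supported distribution, then for almost every $\theta$
$$
\lim_{r\to\infty}\frac{\log|\hat\phi(re^{i\theta})|}{r}=\max_{t\in\supp\phi}(-t\sin\theta).
$$
\end{itemize}

Let $f\in L$. Choose $\phi\in L^\perp$ with $c=\min\supp\phi<\alpha$, and use these $c$ and $\phi$ in \eqref{u} and \eqref{formula}. Differentiating \eqref{u}, we find
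$$
u_z^{(j)}(t)=\int_0^{t-c}e^{izy}f^{(j)}(t-y)\,dy+p_j(z)e^{iz(t-c)}
$$
with polynomials $p_j$. The integral is bounded uniformly for $\Im z\ge0$ and $t$ in a compact subset of $[c,b)$. So by (A) there are $C$ and $N$ such that, for $\Im z\ge0$,
\begin{gather*}
|\psi(u_z)|\le C+C(1+|z|)^Ne^{-(\alpha-c)\Im z},\\
|\phi(u_z)|\le C(1+|z|)^N,\qquad|\hat\psi(z)|\le C(1+|z|)^Ne^{-\alpha\Im z}.
\end{gather*}
Inserting these bounds and (C) in \eqref{formula}, we obtain for almost every $\theta\in(0,\pi)$
$$
|H_f(re^{i\theta})|\le C+e^{-(\alpha-c)r\sin\theta+o(r)},\qquad r\to\infty.
$$
Thus $H_f$ is bounded on almost every ray from the origin in the upper half-plane. The symmetric argument, with $\phi\in L^\perp$ and $c=\max\supp\phi>\beta$, gives the same in the lower half-plane.

Choose one such ray in each open quadrant. These rays cut the plane into four sectors of opening less than $\pi$. Since $H_f$ is of exponential type, it is bounded by the Phragm\'en--Lindel\"of principle. Lemma \ref{entire} now gives $\psi\in L^\perp$. \qed

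\section{Density and the radius of completeness}\label{density}

To complete the proof of Theorem \ref{main1}, we verify the known inequality
\begin{equation}\label{compare}
R(\Lambda)\le2\pi\mathcal D_+(\Lambda).
\end{equation}
The subspace $L$ matters here only because $\Lambda$ lies in the zero set of some $\hat\phi\ne0$. Jensen's formula and the Blaschke condition in the two half-planes therefore give
\begin{equation}\label{blaschke}
\sum_{\lambda\in\Lambda\setminus\{0\}}\frac{1+|\Im\lambda|}{|\lambda|^2}<\infty.
\end{equation}
In this section points are repeated according to multiplicity. Removing finitely many of them does not change $R(\Lambda)$. We quote the Beurling--Malliavin theorem \cite{BM} in the form given by R.~Redheffer (\cite{Red1}, \cite[Theorem 77]{Red2}; see also \cite[\S3]{Kh}).

\begin{theorem}\label{BMR}
Let $\Lambda$ be a sequence of nonzero complex numbers and let $\gamma>0$. If there are distinct nonzero integers $\nu_\lambda$, $\lambda\in\Lambda$, such that $\sum_\lambda|1/\lambda-\gamma/\nu_\lambda|<\infty$, then $R(\Lambda)\le2\pi\gamma$.
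\end{theorem}

\begin{proof}[Proof of \eqref{compare}]
We may assume that $\mathcal D_+(\Lambda)<\infty$. Fix a large $r$. Let $m-1$ be the largest number of points of $\Lambda$ in a closed vertical strip of width $r$, and put $\gamma=m/r$. Discard the points with $|\lambda|<10r$.

Consider first the points with $|\Im\lambda|\le|\Re\lambda|$. For each $k\in\Z$, assign to those with $kr\le\Re\lambda<(k+1)r$ distinct integers $\nu_\lambda$ with $km<\nu_\lambda<(k+1)m$. The numbers $x_\lambda=\nu_\lambda/\gamma$ satisfy $|x_\lambda-\Re\lambda|\le r$ and $|x_\lambda|\ge|\lambda|/2$. Hence
$$
\Bigl|\frac1\lambda-\frac1{x_\lambda}\Bigr|\le\frac{2(r+|\Im\lambda|)}{|\lambda|^2},
$$
which is summable by \eqref{blaschke}. For the remaining points, \eqref{blaschke} gives $\sum1/|\lambda|<\infty$, and we assign to them the unused integers $m,4m,9m,\dots$. By Theorem \ref{BMR}, $R(\Lambda)\le2\pi m/r$. It remains to let $r\to\infty$.
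\end{proof}

\begin{remark}
If $\Lambda$ lies in a horizontal strip, Theorem \ref{BMR} can be avoided. After discarding finitely many points, all points are of the first kind and $\lambda-x_\lambda$ is bounded. The nonzero entire function
$$
G(z)=\sin(\pi\gamma z)\prod_\lambda\frac{1-z/\lambda}{1-z/x_\lambda}
=\sin(\pi\gamma z)\prod_\lambda\Bigl(1+\frac{z(\lambda-x_\lambda)}{\lambda(x_\lambda-z)}\Bigr)
$$
vanishes on $\Lambda$. When $\dist(\gamma z,\Z)\ge1/4$, the logarithm of the modulus of the product is at most
$$
C\sum_{\nu\in\Z\setminus\{0\}}\frac{|\gamma z|}{|\nu|\,|\nu-\gamma z|}\le C'\log(2+|z|).
$$
By the maximum principle, $|G(z)|\le C''(1+|z|)^Ne^{\pi\gamma|\Im z|}$ in the whole plane. So $G$ is the Fourier transform of a distribution supported in $[-\pi\gamma,\pi\gamma]$. Mollifying this distribution gives $R(\Lambda)\le2\pi\gamma$.
\end{remark}

\section{The case of a non-compact residual interval}\label{noncompact}

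\begin{proof}[Proof of Theorem \ref{main2}]
Let $\psi$ satisfy the hypothesis of \eqref{goal}, and let $f\in L$. The interval $I$ contains at most one of its endpoints, and $\supp\psi$ is compact. Hence, for all small $\tau$ of a suitable sign, $\supp\psi+\tau$ lies in the interior of $I$. The corresponding translate of $\psi$ still annihilates $\E(L)$, so $\psi(f(\cdot+\tau))=0$ by Proposition \ref{interior}. Letting $\tau\to0$, we get $\psi(f)=0$.
\end{proof}

\end{document}
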